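\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\phi}{\varphi}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}

\begin{document}
\title{Optimal levels for $D$--module generation in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a polynomial $f$ in characteristic $p$, some differential operator sends
$f^{-1}$ to $f^{-p}$. I show that if $f$ has degree $d\ge5$ in $n\ge3$
variables, then an operator of level $1+\max_{m<n}\binom{d-1}{m}$ does so,
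except possibly for finitely many pairs $(p,d)$ for each $n$. For large $p$
this bound is attained when $d<2n$, and it is within a factor of two of the
truth for all $d$. The upper bound comes from a count of Sperner type. The
examples are hypersurfaces whose Cartier operator has one long nilpotent
Jordan block.
\end{abstract}

\maketitle

\section{The level at which $f^{-1}$ generates $R_f$}

Let $R=k[x_1,\ldots,x_n]$, where $k$ is an algebraically closed field of
characteristic $p>0$. Its ring of differential operators $D_R$ is the union of
the rings $D^{(e)}_R=\operatorname{End}_{R^{p^e}}(R)$. Alvarez Montaner and
Lyubeznik proved that $R_f=D_Rf^{-1}$ for every $f\neq0$, and Blickle
\cite{Bli} extended this to a wide class of regular rings; see \cite{ABL}.
This note asks which operators are needed. As in \cite{BDV}, the \emph{level}
of $f$ is the least $e\ge1$ with $f^{-p}\in D^{(e)}_Rf^{-1}$. Put
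\[
 B=\max_{0\le m<n}\binom{d-1}{m},\qquad \Lambda=d^{\,n2^{n+2}}.
\]

\begin{theorem}\label{main}
Let $n\ge3$ and $d\ge5$.
\begin{enumerate}
\item[(a)] Suppose that $p\ge\Lambda$, or that $d\ge d_0(n)$, where $d_0(n)$
depends only on $n$. Then every nonzero $f\in R$ of degree at most $d$ satisfies
\[
 f^{-p^e}\in D_R^{(B+e)}f^{-1}\qquad\text{for all }e\ge0.
\]
In particular $f$ has level at most $B+1$.\footnote{For $k$--linear operators
this holds over any field of characteristic $p$, since it asserts the
solvability of linear equations; compare \cite[Corollary 3.8]{ABL}.}
\item[(b)] Suppose that $p>d$. Then some form of degree $d$ has level at least
$B/2+1$. If $d<2n$, some form of degree $d$ has level at least $B+1$.
\end{enumerate}
\end{theorem}

Thus for $n>d/2$ and large $p$, the largest level in degree $d$ is exactly
\[
 1+\binom{d-1}{\lfloor (d-1)/2\rfloor}.
\]
For fixed $n$, the best bound valid in all characteristics has order $d^{n-1}$.

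The qualitative theorem is now known for all $F$--finite regular rings
\cite{BMS}, for graded rings of finite $F$--representation type \cite{TT}, and
for direct summands \cite{AHN}. The best general estimate for the level that I
know in the literature is $1+\binom{n+d-1}{n}$. It is implicit in
\cite[Theorem 3.7]{ABL}, and the same count underlies the bounds of
Musta\c{t}\u{a} and Zhang \cite{MZ}. It has order $d^n$ for fixed $n$ and is
unbounded for fixed $d$. Levels of elliptic curves, hyperelliptic curves and
Calabi--Yau hypersurfaces are studied in \cite{BDV,BBFY,For}.

The proof has two ingredients, both about the Cartier operator $\kappa$. This
is the additive map sending $cx^u$ to $c^{1/p}\prod x_i^{(u_i+1)/p-1}$ if these
exponents are integers, and to zero otherwise. Put
\[
 \phi(g)=\phi_f(g)=\kappa(f^{p-1}g),\qquad J_e=\phi^e(R)=\kappa^e(f^{p^e-1}R).
\]
The $J_e$ form a descending chain of ideals generated in degree $<d$, so the
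chain stabilizes \cite[Theorem 3.7]{ABL}. Let $h=h(f)$ be the least $e\ge0$ with
$J_e=J_{e+1}$. By \cite[Lemma 3.1, Proposition 3.5]{ABL},
\begin{equation}\label{abl}
 D^{(e)}_Rg=\kappa^e(gR)^{[p^e]}\quad(g\in R),\qquad
 \operatorname{level}(f)=h(f)+1.
\end{equation}

\begin{theorem}\label{upper}
Under the hypotheses of Theorem \ref{main}(a) one has $h(f)\le B$.
\end{theorem}

If $F$ is a form of degree $d$, then $\phi_F$ acts on the space $W$ of forms of
degree $d-n$, which has dimension $\binom{d-1}{n-1}$. This action is dual to the
Hasse--Witt operator of the hypersurface $F=0$.

\begin{theorem}\label{lower}
Let $3\le n\le d<p$. There is a form $F$ of degree $d$ such that the nilpotent
part of $\phi_F|_W$ is a single Jordan block of size $r\ge\frac12\dim W$. If
$d<2n$, one can take $r=\dim W$.
\end{theorem}

Theorem \ref{upper} is proved in Section 2, and Theorem \ref{lower} in Sections
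3 and 4.

\begin{proof}[Proof of Theorem \ref{main}]
Let $q=p^{B+e}$. Theorem \ref{upper} gives
\[
 \kappa^{B+e}(f^{q-p^e}R)=J_B=J_{B+e}=\kappa^{B+e}(f^{q-1}R).
\]
By \eqref{abl}, $f^{q-p^e}\in D_R^{(B+e)}f^{q-1}$. Dividing by $f^q$ proves (a).

For (b), apply Theorem \ref{lower} in $n'=\min(n,\lfloor d/2\rfloor+1)$
variables. Then $\dim W=B$, and $d<2n$ implies $d<2n'$. Since
$J_e\cap W=\phi_F^e(W)$, we have $h(F)\ge r$. Adding unused variables does not
change $h$.
\end{proof}

\begin{remark}
The ideal $J_e$ is the test ideal $\tau(f^{1-1/p^e})$. So in the situation of
(a), $f$ has no $F$--jumping number in $(1-p^{-B},1)$, and the
Hartshorne--Speiser--Lyubeznik numbers of $R/(f)$ are at most $B$; compare
\cite{MZ}.

I do not know whether the factor $\frac12$ can be removed for $d\ge2n$, what
becomes of (b) for $p\le d$, or whether (a) holds for the remaining pairs
$(p,d)$.
\end{remark}

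\section{The length of the chain $J_e$}

Fix $f$ and put $J=J_h$. Since $\phi(r^pg)=r\phi(g)$, the map $\phi$ extends to
localizations of $R$ and sends ideals to ideals. For $0\le m\le n$ let
\[
 A_m=k[x_{m+1},\ldots,x_n],\quad K_m=\operatorname{Frac}A_m,\quad
 R_m=K_m[x_1,\ldots,x_m].
\]
Degrees in $R_m$ refer to $x_1,\ldots,x_m$, and $\gr I$ is the ideal of top
degree forms of an ideal $I$. When working in $R_m$, write $s=d-m$. The
definition of $\kappa$ gives
\begin{equation}\label{contract}
 \deg\phi(g)-s\le(\deg g-s)/p\qquad(g\in R_m).
\end{equation}
Let $e_m$ be the least $e$ with $J_eR_m=JR_m$, so that
$0=e_0\le\dots\le e_n=h$. Put $\ell=\lceil\log_p\Lambda\rceil$.

Choose finitely many generators $g$ of degree $<d$ for each of
$J_0,\ldots,J_h$. Make a general linear change of coordinates, so that the
following holds. If $\fc$ is a proper ideal $(J:g)$ or a minimal prime of $J$,
and $\fc$ has height $m$, then $R/\gr\fc$ and $R/\fc$ are finite faithful
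$A_m$--modules.

\begin{lemma}\label{entry}
Let $1\le m\le n$ and $N_e=J_eR_m/JR_m$. For $e\ge e_{m-1}$ the module $N_e$
has finite length, and $e_m-e$ is at most the largest length of a primary
component of $N_e$. For $e\ge e_{m-1}+\ell$:
\begin{enumerate}
\item[(a)] every element of $J_e$ is congruent modulo $J$ to an element of $R$
of degree at most $s$ in $x_1,\ldots,x_m$;
\item[(b)] $N_e$ is semisimple.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $g$ be a chosen generator of $J_{e_{m-1}}$ outside $J$, and let
$\fc=(J:g)$. Since $\fc$ meets $A_{m-1}\setminus0$, its height is at least $m$.
Hence $R/\gr\fc$ is finite over $A_m$.

By \cite{Dube}, an ideal generated in degree $\le d$ in $v$ variables has, for
every monomial order, a Gr\"obner basis of degree at most
$2(d^2/2+d)^{2^v}$. Eliminating $y$ from $(yJ,(1-y)g)$ gives $g\fc$. So $\gr\fc$
is generated in degree at most
\[
 2(d^2/2+d)^{2^{n+1}}\le\Gamma/n,\qquad\text{where }\Gamma=d^{2^{n+2}}.
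\]
Its image modulo $x_{m+1},\ldots,x_n$ contains a regular sequence of $m$ forms
of degree $\le\Gamma/n$, and hence all forms of degree $\Gamma$. Thus
$(Rg+J)/J$ is generated over $A_m$ by the products of $g$ with the monomials in
$x_1,\ldots,x_m$ of degree $<\Gamma$. There are at most $\Gamma^n=\Lambda$ such
products, each of degree $<s+\Lambda$. Now \eqref{contract} gives (a).

It also follows that $N=N_{e_{m-1}}$ is a finite sum of modules of length at
most $\Lambda$. If $\mathfrak r$ is the radical of its annihilator, then
$\mathfrak r\phi^\ell(N)=\phi^\ell(\mathfrak r^{[p^\ell]}N)=0$, which gives (b).
Finally, $\phi$ is nilpotent on $N$ and preserves its primary components. Each
application therefore shortens every nonzero component of $N_e$.
\end{proof}

Put $w_m=\binom{d-1}{m}$. In $R_m$ the forms of degree $s$ have dimension
$w_{m-1}$, and the polynomials of degree $<s$ have dimension
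$w_m=\frac sm w_{m-1}$. Part (b) below is a version of the local LYM inequality
from the proof of Sperner's theorem.

\begin{lemma}\label{lym}
Let $1\le m\le\min(n,d)$ and let $I\subseteq R_m$ be an ideal.
\begin{enumerate}
\item[(a)] $\dim_{K_m}(\gr I)_j\le\dim_{K_{m-1}}(IR_{m-1})_{\le j}$ for all $j$.
\item[(b)] Put $a=\dim(\gr I)_s$ and $b=\dim I_{<s}$. Then $mb\le sa$. If
$0<a<w_{m-1}$, then $mb\le s(a-1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Elements of degree $j$ with independent top forms are independent over
$K_m[x_m]$, as the top degree part of a relation shows.

(b) Passing to an initial ideal, we may assume that $I$ is monomial. For each
monomial $u$ of degree $<s$ draw arrows $u\to x_iu$, weighted by the exponent of
$x_i$ in $x_iu$. A monomial of degree $j\le s$ receives weight $j$, and it emits
weight $j+m$ if $j<s$. So $sa-mb$ is the total weight entering $I$ from outside.

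Suppose $0<a<w_{m-1}$. A monomial of least degree $j_0$ in $I$ receives weight
$j_0$ from outside. In each degree $j$ with $j_0<j\le s$, the ideal contains some
but not all monomials. Hence there are monomials $x_iu\in I$ and
$x_{i'}u\notin I$ of degree $j$, and $u\to x_iu$ enters from outside. The total
weight is at least $s$.
\end{proof}

For $1\le m\le\min(n,d)$ put
\[
 a_m(e)=\dim(\gr J_eR_m)_s,\qquad a_m=a_m(h),\qquad b_m=\dim(JR_m)_{<s},
\]
and put $b_0=1$. By Lemma \ref{lym}, $a_m(e)\le b_{m-1}$ for $e\ge e_{m-1}$.
Moreover the densities $\alpha_m=a_m/w_{m-1}$ and $\beta_m=b_m/w_m$ (the latter
for $m<d$) satisfy
\[
 1=\beta_0\ge\alpha_1\ge\beta_1\ge\alpha_2\ge\cdots.
\]

Call an integer $e$ with $e_{m-1}\le e<e_m$ a \emph{step of phase $m$}. Let
$\delta(e)$ be the largest degree in which $\gr J_eR_m$ and $\gr JR_m$ differ.
It is nonincreasing during the phase. The step is \emph{high}, \emph{middle} or
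\emph{low} according as $\delta(e)>s$, $\delta(e)=s$ or $\delta(e)<s$. I claim
that
\begin{equation}\label{drop}
 (\gr J_eR_m)_{\delta}\ne(\gr J_{e+1}R_m)_{\delta}
 \qquad\text{if }\delta=\delta(e)\ge s.
\end{equation}
Otherwise $J_eR_m\subseteq(R_m)_{<\delta}+J_{e+1}R_m$. By \eqref{contract},
$\phi$ preserves $(R_m)_{<\delta}$. Iterating gives
$J_eR_m\subseteq(R_m)_{<\delta}+JR_m$, contrary to the definition of $\delta$.

The steps of phase $m$ can now be counted.
\begin{enumerate}
\item[(i)] Only the first $\ell$ steps can be high, by Lemma \ref{entry}(a).
None is high if $a_m=w_{m-1}$.
\item[(ii)] Each middle step lowers $a_m(e)$, so there are at most
$b_{m-1}-a_m$ of them.
\item[(iii)] There are at most $\frac sm a_m-b_m$ low steps, and at most
$\frac sm(a_m-1)-b_m$ if $0<a_m<w_{m-1}$. Indeed, at a low step $a_m(e)=a_m$ and
$\dim N_e=\dim(J_eR_m)_{<s}-b_m$, so Lemma \ref{lym}(b) applies.
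\end{enumerate}

\begin{lemma}\label{end}
\textup{(a)} If $a_m=0$, then $h\le\max(e_m,e_{m-1}+\ell)$.

\textup{(b)} If $e\ge e_{n-1}+\ell$ is a low step of phase $n$, then
\[
 h-e\le\dim(\gr J_e)_{s-1}<a_n.
\]
\end{lemma}

\begin{proof}
(a) Let $e$ be the maximum. The representatives supplied by Lemma
\ref{entry}(a) lie in $(JR_m)_{\le s}=0$.

(b) Each primary component of $J_e/J$ is killed by some $x_1-\gamma$ with
$\gamma\in k$. It is therefore a quotient of
$(J_e)_{<s}/(x_1-\gamma)(J_e)_{<s-1}$, which has dimension
$\dim(\gr J_e)_{s-1}$. For the last inequality, multiplication by the linear
forms strictly increases the dimension of a nonzero space of forms.
\end{proof}

\begin{proof}[Proof of Theorem \ref{upper} for $p\ge\Lambda$]
Here $\ell=1$. If $n\ge d$ and $a_d\ne0$, then $e_d=0$. In this case $h=0$ for
$n=d$, while for $n>d$ Lemma \ref{entry}(a) with $m=d+1$ gives $h\le1$.
Otherwise let $M$ be the least $m$ with $a_m=0$, or $M=n$ if there is none.

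For $m<M$ I claim that
\begin{equation}\label{phase}
 e_m-e_{m-1}\le\max(w_{m-1},w_m)(\beta_{m-1}-\beta_m)\le B(\beta_{m-1}-\beta_m).
\end{equation}
If $a_m=w_{m-1}$, all steps are low and (iii) gives this. Otherwise put
$\alpha'=(a_m-1)/w_{m-1}$. Then $\beta_m\le\alpha'\le\beta_{m-1}$, and by
(i)--(iii) the number of steps is at most
$w_{m-1}(\beta_{m-1}-\alpha')+w_m(\alpha'-\beta_m)$.

If $a_M>0$, then $M=n$. After its first step, phase $n$ has at most
$b_{n-1}-a_n$ middle steps and, by Lemma \ref{end}(b), at most $a_n-1$ low
steps. So $h-e_{n-1}\le b_{n-1}\le B\beta_{n-1}$, and adding \eqref{phase} gives
$h\le B$.

If $a_M=0$, then Lemma \ref{end}(a) gives $h-e_{M-1}\le1+b_{M-1}$, and hence
$h\le B+1$. It remains to save one step in this estimate.

Let $m\le M$ be least with $a_m<w_{m-1}$, and put $s=d-m$ and $e=e_{m-1}$. If
$m\ge2$, then $\alpha_{m-1}=1$ and $e_{m-2}=0$. In all cases
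$R_{m-1}/JR_{m-1}$ is spanned by polynomials of degree $\le s$ and has dimension
$c=w_{m-1}(1-\beta_{m-1})$. Thus $e\le c$, and if $e<c$ we have saved a step. If
$s\le1$, all $w_i$ with $i\ge m-1$ are at most $d-1$, and the same estimate gives
$h\le d\le\binom{d-1}2\le B$. So assume that $e=c$ and $s\ge2$.

Put $\fq=JR_{m-1}\cap R_m$. I claim that $b_{m-1}\ge1$ and that $\gr\fq+(x_m)$
contains all quadrics. This is clear for $c=0$. If $c>0$, then $e=c$ and Lemma
\ref{entry} force $R_{m-1}/JR_{m-1}$ to be local, with maximal ideal given by
$\fn=J_1R_{m-1}$ and residue field $K_{m-1}$. Lemma \ref{entry}(b) gives
$\fn^2\subseteq JR_{m-1}$. Hence $c\le m<w_{m-1}$, and $b_{m-1}\ge1$. The
minimal prime $\fp=\fn\cap R$ of $J$ has $R/\fp$ finite and birational over
$A_{m-1}$, so $R/\fp=A_{m-1}$. For $i<m$ we thus have $x_i-l_i\in\fp$ with
$l_i\in A_{m-1}$, and $\deg l_i\le1$ because $\gr\fp\cap A_{m-1}=0$. The products
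$(x_i-l_i)(x_j-l_j)$ lie in $\fq$, which proves the claim.

Suppose that $e$ is a step of phase $m$ with $a_m(e+1)=b_{m-1}$. Put
$I=\gr J_{e+1}R_m$, so that $I\subseteq\gr J_eR_m\subseteq\gr\fq$. By Lemma
\ref{lym}(a), $\gr\fq$ has codimension at least $c$ in each degree $\ge s$. As
$I_s$ has codimension $c$, we get $I_s=(\gr\fq)_s$. So $I+(x_m)$ contains all
forms of degree $\ge s$, and $I$ has codimension at most $c$ in these degrees.
The three ideals therefore agree there, and $e$ is low by \eqref{drop}.

Consequently the high and middle steps of phase $m$ together number at most
$b_{m-1}-a_m$. This saves one step. For $m=M$ one also uses $b_{M-1}\ge1$ in
Lemma \ref{end}(a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{upper} for large $d$]
Fix $n$. Then $\ell=O(\log d)$ uniformly in $p$, and $B=w_{n-1}$ for large $d$.
Put $s=d-n$, $c=B-b_{n-1}$, $e=e_{n-1}$ and $e'=e+\ell$. By (i), (ii) and Lemma
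\ref{end}(b),
\begin{equation}\label{last}
 h\le e'+a_n(e')\le e'+B-c.
\end{equation}

\emph{Suppose $c+\ell>s$.} It suffices to show that $e'\le c$. Set aside the
first $\ell$ steps of each phase. The middle steps of phases $\le n-1$ and the
low steps of phases $\le n-2$ number at most
$w_{n-2}(1-\beta_{n-1})=c(n-1)/(s+1)$.

At a remaining low step $i$ of phase $n-1$, the semisimple module $N_i$ lies in
the image $V$ of $(R_{n-1})_{\le s}$ in $R_{n-1}/JR_{n-1}$. Here $\dim V=c$. Let
$\lambda$ be the length of the component of $N_i$ at a maximal ideal $\fn$. If
$\fn$ is not rational, then $\lambda\le c/2$. Otherwise $\fn$ has linear
generators $y_1,\ldots,y_{n-1}$, and $V\subseteq K_{n-1}+\sum y_jV$ gives
$c\le1+(n-1)(c-\lambda)$. In both cases $\lambda\le c-(c-1)/(n-1)$. By Lemma
\ref{entry},
\[
 e'\le n\ell+\frac{c(n-1)}{s+1}+c-\frac{c-1}{n-1}.
\]
Since $c>s-\ell$, this is at most $c$ for large $d$.

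\emph{Suppose $c+\ell\le s$.} The images of $(R_{n-1})_{\le j}$ in
$R_{n-1}/JR_{n-1}$ increase strictly until they exhaust it, and for $j=s$ the
image has dimension $c\le s$. So the quotient has dimension $c$, and $e\le c$.
If $e'\ge h$ or $e'$ is low, then Lemma \ref{end}(b) gives
$h\le s+\binom{d-2}{n-1}\le B$.

Otherwise let $H_i$ be the Hilbert function of $R/\gr J_i$. By \eqref{last} it
suffices to show $H_{e'}(s)\ge c+\ell$. If this fails, then $H_i(s)\le s$ for all
$i\le e'$. Macaulay's theorem \cite[4.2.10]{BH} then says that $H_i$ is
nonincreasing from degree $s$ on. With \eqref{drop} we get
\[
 H_{i+1}(\delta(i+1))\ge H_{i+1}(\delta(i))\ge H_i(\delta(i))+1
 \qquad(e\le i<e').
\]
Lemma \ref{lym}(a) gives $H_e(\delta(e))\ge c$. Hence
$H_{e'}(s)\ge H_{e'}(\delta(e'))\ge c+\ell$ after all.
\end{proof}

\section{Joining Jordan blocks}

From now on $p$ is odd and exceeds the degrees of the hypersurfaces to be
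constructed. Long blocks will be obtained by deforming several short ones. The
dimension count that keeps them nilpotent is familiar from the study of
$p$--ranks of curves \cite{FG,GP}. We must also control the kernel.

In a basis, a $p^{-1}$--linear endomorphism of a vector space $W$ has the form
$v\mapsto(\Phi v)^{1/p}$ for a matrix $\Phi$. Let $\nu$ be the dimension of its
nilpotent part. A \emph{family} over a smooth variety $T$ is given by a matrix
$\Phi$ of regular functions. Put $Z_r=\{\nu\ge r\}\subseteq T$.

The set $Z_r$ is closed, and each of its components has codimension at most
$r$. To see this, let $w=\dim W$ and consider the pairs of an endomorphism and a
flag $0=V_0\subset\dots\subset V_r$, with $\dim V_i=i$, such that $V_i$ maps to
$V_{i-1}$. They form a vector bundle of total dimension $w^2-r$ over the flag
variety. Its projection to the matrices is proper, and the flag is unique when
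$\nu=r$ and the kernel is a line. So in the space of all matrices $Z_r$ is
irreducible of codimension $r$. Taking preimages under a morphism of smooth
varieties does not raise codimension.

Call $o\in T$ \emph{proper} if $Z_{\nu(o)}$ has codimension $\nu(o)$ at $o$. By
the same fact about preimages, if a family over $T$ is fibrewise isomorphic to
the pullback of one over $T'$, then proper points map to proper points.

\begin{lemma}\label{join}
Consider a family over $T\times\mathbb A^1$, with coordinate $t$ on
$\mathbb A^1$. Let $o$ be a proper point of its restriction to $t=0$, and let
$r=\nu(o)$.
\begin{enumerate}
\item[(a)] Every neighbourhood of $o$ contains proper points with $t\ne0$ and
$\nu=r$.
\item[(b)] Let $W=\bigoplus W_j$, with $j$ in an interval. Suppose that the
blocks $\Phi_{ji}\colon W_i\to W_j$ are divisible by $t^{i-j}$ for $i>j$.
Suppose that at $o$ each $\ker\Phi_{jj}$ is a line, and that
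$t^{-1}\Phi_{j,j+1}$ does not map $\ker\Phi_{j+1,j+1}$ into the image of
$\Phi_{jj}$. Then $\dim\ker\Phi\le1$ at all points near $o$ with $t\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Each component of $Z_r$ through $o$ has dimension at least $\dim T+1-r$.
Near $o$ it meets $t=0$ in dimension at most $\dim T-r$. So it has codimension
$r$ and is not contained in $t=0$. Also $\nu\le r$ near $o$.

(b) The matrix $(t^{j-i}\Phi_{ji})$ is regular, and for $t\neq0$ it has the rank
of $\Phi$. At $o$ it is block upper triangular. The last nonzero component of a
kernel vector lies in some $\ker\Phi_{jj}$. If there is a preceding block row,
that row contradicts the hypothesis. So the kernel at $o$ is that of the first
block.
\end{proof}

Divide the variables into groups of sizes $\mathbf n=(n_1,n_2,\ldots)$. For a
\emph{type} $(\mathbf n;\mathbf d)$ let $S$, $W$ and $U$ be the spaces of forms
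of multidegrees $\mathbf d$, $\mathbf d-\mathbf n$ and $2\mathbf d-\mathbf n$.
Each $F\in S$ defines $\phi_F\colon W\to W$ and
\[
 \theta_F\colon U\to W,\qquad\theta_F(G)=\kappa(F^{p-2}G).
\]
Call $F$ an \emph{$r$--form} if it is a proper point of the family $\phi_F$ over
$S$, with $\nu=r$, with $\ker\phi_F$ a line, and with $\theta_F$ onto. These
conditions are invariant under $\prod SL_{n_i}$. A group consisting of one
variable, of positive degree, can be omitted without changing anything.

Split one group, of degree $m$, into two. The types in which the two new groups
have degrees $(j,m-j)$, for $0\le j\le m$, are the \emph{slices}. Denote their
spaces by $S_j$, $W_j$ and $U_j$. Then $S=\bigoplus S_j$ and $W=\bigoplus W_j$.

\begin{proposition}\label{slice}
Suppose that $W\ne0$ and that each slice with $W_j\ne0$ has an $r_j$--form. Then
$S$ contains an $r$--form with $r=\sum r_j$.
\end{proposition}

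\begin{proof}
Consider $F=\sum t^{\binom j2}F_j$ with $F_j\in S_j$. Multiply a basis of each
$W_i$ by $t^{\binom i2}$. In the new basis, the $W_j$--component of $\phi_F$ on
$g\in W_i$ is
\[
 \sum_{j_1+\dots+j_{p-1}+i=pj}\kappa(t^\epsilon F_{j_1}\cdots F_{j_{p-1}}g),
 \qquad 2\epsilon=(i-j)^2+\sum_a(j_a-j)^2.
\]
Here $\epsilon\ge|i-j|$. So the family extends to $t=0$, where it is
$\bigoplus\phi_{F_j}$. For $i=j+1$, the terms with $\epsilon=1$ give
$-\theta_{F_j}(tF_{j-1}g)$.

Choose $F_j$ to be an $r_j$--form with kernel $kg_j$ if $W_j\ne0$, and any
nonzero form otherwise. This is a proper point of the family on $t=0$. Lemma
\ref{join}(b) requires
\[
 \theta_{F_j}(F_{j-1}g_{j+1})\notin\phi_{F_j}(W_j)
 \qquad\text{whenever }W_j,W_{j+1}\ne0.
\]
This holds after moving the $F_j$ by independent general elements of the product
of special linear groups of the slices. Indeed, $S_{j-1}$ and $W_{j+1}$ are
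simple modules, because all their degrees are less than $p$. Their product spans
$U_j$, and $\theta_{F_j}$ is onto. So each condition defines a nonempty open set.

Lemma \ref{join} now gives everything except the surjectivity of $\theta_F$. Let
$b$ be the last index with $W_b\ne0$, and take $G\in U_b$ with
$\theta_{F_b}(G)\notin\phi_{F_b}(W_b)$. Append to $\Phi$ the column of
$\theta_F(t^{2\binom b2}G)$. As above, its $W_j$--component is divisible by
$t^{b-j}$, and at $t=0$ its $W_b$--component is that of $\theta_{F_b}(G)$. Rescale
it as a column of index $b$ in the proof of Lemma \ref{join}(b). At the special
point, the last block row forces a kernel vector to have new coordinate zero.
So the kernel is still a line, and the enlarged matrix is onto there and nearby.
Since $\phi_F(g)=\theta_F(Fg)$, it follows that $\theta_F$ is onto.
\end{proof}

\section{Curves with a long Jordan block}

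Let $X$ be $\PP^2$ or $\PP^1\times\PP^1$, and let $C=\{F=0\}$ be a smooth curve
of positive genus in $X$. The residue identifies $W=H^0(\omega_X(C))$ with
$H^0(\omega_C)$, and $\phi_F$ with the Cartier operator $\mathcal C$ of $C$
\cite{SV}. The formula for $\phi_F$ remains valid in affine coordinates.

For such a curve \emph{$\theta_F$ is automatically onto}. Indeed, its dual is
the $p$th power map $H^1(\OO_C)\to H^1(\OO_{2C})$. Suppose that a cocycle
satisfies $a_{ij}^p=u_i-u_j$ in $\OO_{2C}$. Then the $du_i$ glue to a section of
$\Omega_X|_C$. This section vanishes, since $\Omega_X|_C$ embeds in a sum of line
bundles of negative degree. So the $u_i|_C$ are $p$th powers, and $(a_{ij})$ is a
coboundary.

For a squarefree binary form $H$ of degree $2m$, the Cartier operator of
$w^2=H$ is $u\mapsto\kappa(H^{(p-1)/2}u)$ on forms of degree $m-2$. Consider the
following statement, which will be proved for all $m\ge2$.
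\begin{enumerate}
\item[$(H_m)$] This family has a proper point with $\nu=m-1$ at which the kernel
is a line.
\end{enumerate}

The basic construction adds to $C$ a rational curve $L$ meeting it in one point
and smooths the union. A hyperelliptic curve appears at that point, as in local
stable reduction \cite{Has}. Take affine coordinates $(x,z)$ with origin $Q$, and
let $L$ be the closure of $z=0$. We allow three cases:
\begin{enumerate}
\item $X=\PP^2$, the coordinates are linear, and $C$ has degree $m$;
\item $X=\PP^1\times\PP^1$, and $C$ has degree $m$ in $x$;
\item $X=\PP^2$, $z=y-x^2$ for linear coordinates $(x,y)$, $C$ is a cubic, and
$m=6$.
\end{enumerate}
Put $q_i=x^i$ in cases (1) and (2). In case (3) put $q_{2i}=y^i$ and
$q_{2i+1}=xy^i$. Let $T$ be the affine space of equations $F=q_m+zE$ of the given
degree. A smooth member meets $L$ in $mQ$ and has $E(Q)\ne0$.

\begin{proposition}\label{tail}
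Assume $(H_m)$. Let $C$ be a smooth curve that is a proper point of $T$ with
$\nu=r$. Suppose that $\ker\mathcal C$ is spanned by a form $\omega$ with
$\omega(Q)\ne0$. Then $|C+L|$ contains a smooth curve defined by an
$(r+m-1)$--form.
\end{proposition}

\begin{proof}
Let $a(\xi)=\sum a_i\xi^i$ be monic of degree $m$, and let
$c(\xi)=\sum c_i\xi^i$ have degree $<m$. For fixed $F$, the formula
$H=a^2-4E(Q)c$ is an isomorphism from such pairs to the monic polynomials of
degree $2m$. Consider the family, with parameters $(F,H,t)$,
\[
 F'=z^2E+z\sum a_it^{m-i}q_i+\sum c_it^{2m-i}q_i.
\]
For $t=0$ it is $zF$. The polynomial $\tilde F=t^{-2m}F'(t\xi,t^m\zeta)$ reduces
at $t=0$ to $E(Q)\zeta^2+a\zeta+c$, which defines the curve $w^2=H$. Let $o$ be
the point with $t=0$ given by $C$ and by a polynomial $H$ as in $(H_m)$. Choose
the coordinate $\xi$ so that the kernel vector for $H$ has degree exactly $m-2$.

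The space belonging to $F'$ is $W_1\oplus W_2$, where $W_1=zW$ and $W_2$ has
basis $v_i=t^{m-1-i}q_i$ for $0\le i\le m-2$. Put
$\tilde g=t^{1-m}g(t\xi,t^m\zeta)$. Then
$g\,dx\,dz/F'=\tilde g\,d\xi\,d\zeta/\tilde F$. So the $W_2$--coordinates of
$\phi_{F'}(g)$ are the coefficients of $\phi_{\tilde F}(\tilde g)|_{\zeta=0}$.
Modulo $t$ we have $\tilde v_i=\xi^i$, and $\tilde g=0$ for $g\in W_1$. The
$W_1$--coordinates can be computed in $(x,z)$, where every $v_i$ is divisible by
$t$. Hence the family extends to $t=0$. There it is the direct sum of the Cartier
operators of $F=0$ and $w^2=H$, and $o$ is a proper point.

Only $v_{m-2}$ contributes to $t^{-1}\Phi_{12}$ at $o$. The polynomial
$\phi_{zF}(q_{m-2})$ lies in $zW$, since its restriction to $z=0$ is
$\kappa(x^{mp-2})=0$. For Lemma \ref{join}(b) we must show that it is not in
$z\phi_F(W)$.

The residue of $q_{m-2}\,dx\,dz/(zF)$ along $C$ has a double pole at $Q$ and no
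other pole. If the assertion failed, subtracting a regular form would give a
form $\eta$ with the same pole and $\mathcal C\eta=0$. Write $\omega=dv$ and
consider $\mathcal C(v\eta)$, as in Raynaud's pairing \cite{Ray}. It does not
change when a $p$th power is added to $v$. At any given point we may therefore
take $v$ regular and vanishing. This shows that $\mathcal C(v\eta)$ is regular
away from $Q$. At $Q$ such a $v$ is a uniformizer, so $\mathcal C(v\eta)$ has
nonzero residue. This contradicts the residue theorem.

It remains to see that $F'=0$ is smooth at points near $o$ with $t\ne0$.
Otherwise there is a formal arc of parameters and singular points $(x,z)$,
generically with $t\ne0$, centred at $(o,Q)$. After ramifying it, choose $\pi$ of
valuation
$\min(\operatorname{val}t,\operatorname{val}x,\frac1m\operatorname{val}z)$. Let
$\sigma$ be the reduction of $t/\pi$. Then the curve
\[
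 E(Q)\zeta^2+\zeta\sum a_i\sigma^{m-i}\xi^i+\sum c_i\sigma^{2m-i}\xi^i=0
\]
is singular at the reduction of $(x/\pi,z/\pi^m)$. For $\sigma\ne0$ it is the
smooth curve $w^2=H$. For $\sigma=0$ it is singular only at the origin, contrary
to the choice of $\pi$. Lemma \ref{join} finishes the proof.
\end{proof}

Call a type \emph{full} if $W=0$ or if it has an $r$--form with $r=\dim W$.

\begin{proposition}\label{base}
Statement $(H_m)$ holds for all $m\ge2$. The types $(2,2;j,m)$ with $j\le3$, and
$(3;m)$ with $m\le5$, are full.
\end{proposition}

\begin{proof}
A supersingular elliptic curve is a proper point of any irreducible family
containing an ordinary curve. This gives $(H_2)$ and the types $(2,2;2,2)$ and
$(3;3)$.

Let $H$ be as in $(H_i)$, with kernel vector $u$. Since $\deg u<\deg H$, we can
choose a coordinate $z$ with $H(0)=0$ and $u(0)\ne0$. Factor
$H=-4zE_0(1+zE_2)$ with $\deg E_0,\deg E_2\le i-1$. Then
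$F=x^2+z(E_2x^2+E_0)$ defines $w^2=H$, and $\omega(Q)\ne0$. These choices can be
made \'etale locally in $H$, so $F$ is a proper point of $T$. Proposition
\ref{tail}, in case (2) with $m=2$, shows that $(2,2;2,i+1)$ is full. Taking
discriminants gives $(H_{i+1})$.

Next let $H$ and $u$ be as in $(H_m)$, and choose a coordinate $x$ with
$H(0)u(0)\ne0$. Truncating the Taylor series of $\sqrt H$ gives
$H=E_1^2-4x^mE_2$ with $\deg E_1,\deg E_2\le m$, again \'etale locally in $H$.
Proposition \ref{tail} for $F=x^m+zE_1+z^2E_2$ gives a $(2m-2)$--form. So
$(2,2;3,m)$ is full.

A supersingular cubic with a flex gives, by case (1), a quartic with $r=3$.
Finally take a flex as origin of a smooth cubic, and let $Q$ have order two.
Then $6Q$ is cut out by a conic, which is smooth because $Q$ is not a flex. So
every smooth cubic occurs in case (3), and we obtain a quintic with $r=6$.
\end{proof}

\begin{proposition}\label{half}
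For $3\le m<p$ there is a smooth plane curve of degree $m$ defined by an
$r$--form with $r\ge\frac12\binom{m-1}2$.
\end{proposition}

\begin{proof}
Degrees $3$ and $4$ were just treated. Since
$\binom{m+1}2-\binom{m-1}2\le2m$, it suffices to pass from $(m,r)$ to
$(m+2,r+m)$.

Let $F(x,z)$ be the given form, with kernel vector $g$. In general coordinates
$F_0=F(x,0)$ has $m$ simple roots and $g_0=g(x,0)$ is nonzero. For general
$\rho\in k$ put $G=(x-\rho)^{m+1}$, and consider $F'=zF+tG$ with $F$ and $t$
varying. Its space is $W_1\oplus W_2$, with $W_1=zW$ and
$W_2=k[x]_{\le m-2}$. At $t=0$ the operator is $\phi_F$ on $W_1$. On the quotient
it is $u\mapsto\kappa(F_0^{p-1}u)$. This is bijective, because it takes $p$th
roots of the residues of $u\,dx/F_0$.

By Lemma \ref{join}(a) there are nearby proper points with $t\ne0$ and $\nu=r$,
and their kernels are lines. These curves are smooth, because $G$ does not
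vanish at the nodes of $zF=0$. They meet $z=0$ in $(m+1)Q$, where $Q=(\rho,0)$.
Proposition \ref{tail} will finish the proof once we know that their kernel
vectors do not vanish at $Q$.

On $Z_r$, extend $zg$ to a local generator of the kernel. As $\Phi_{22}$ is
invertible and $t$ divides $\Phi_{21}$, its $W_2$--component is $tu$ with $u$
regular. At the special point,
$\kappa(F_0^{p-1}u)=\kappa(F_0^{p-2}Gg_0)$. Hence $(Gg_0/F_0^2-u/F_0)\,dx$ has no
residues. Summing over the roots $\gamma$ of $F_0$, we get
\[
 \frac{Gg_0}{F_0^2}-\frac u{F_0}
 =\sum_\gamma\frac{G(\gamma)g_0(\gamma)}{F_0'(\gamma)^2(x-\gamma)^2}.
\]
At $x=\rho$ this reads
\[
 -\frac{u(\rho)}{F_0(\rho)}
 =\sum_\gamma\frac{g_0(\gamma)}{F_0'(\gamma)^2}(\gamma-\rho)^{m-1}.
\]
The $m$ polynomials $(\gamma-\rho)^{m-1}$ in $\rho$ are independent, since
$p>m$. The values $g_0(\gamma)$ are not all zero, since $\deg g_0\le m-3$. So
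$u(\rho)\ne0$ for general $\rho$, and this persists nearby.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
Split off one variable at a time until three remain. Propositions \ref{slice} and
\ref{half} then give an $r$--form with $r\ge\frac12\dim W$.

For the second assertion, note two consequences of Proposition \ref{slice}.
First, a full type stays full when further groups are added, since these can be
split into single variables. Second, a type is full if it has a group of two
variables of degree $\le3$ and another group of at least two variables. To see
this, split the latter down to two variables and use Proposition \ref{base}.

Now induct on $n$, assuming $d<2n$. The case $n=3$ is in Proposition
\ref{base}. For $n\ge4$ use the slices $(2,n-2;j,d-j)$. Those with $j\le3$ are
full. If $j\ge4$, then $d-j<2(n-2)$. For $n=4$ this means $d-j\le3$, and for
$n\ge5$ the inductive hypothesis applies to $(n-2;d-j)$. So every slice is full,
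and hence so is $(n;d)$.
\end{proof}

\end{document}
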